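\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\title{Fixed sectors, K-equivalence and \linebreak the McKay correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathscr X}
\newcommand{\cC}{\mathscr C}
\newcommand{\cO}{\mathscr O}
\newcommand{\cS}{\mathscr S}
\newcommand{\GVar}{K_0(\mathrm{Var})}
\newcommand{\GHS}{K_0(\mathrm{HS})}
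\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\SL}{\mathrm{SL}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove a McKay correspondence for the fixed loci of finite abelian groups.
Let such a group $A$ act on a variety with quotient singularities.
Each generating $s$-tuple of $A$ defines an orbifold version of the fixed
locus, whose class is an exponential polynomial in $s$.
We show that its value at $s=1$ is invariant under equivariant
K-equivalence, although no generating $1$-tuple exists unless $A$ is cyclic.

It follows that the fixed loci of equivariantly K-equivalent smooth complete
varieties have the same Hodge structure up to Tate twists. We also obtain a
group-theoretic formula for the Euler number of the fixed locus in a crepant
resolution, and an obstruction to equivariant crepant resolutions which does
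not depend on the representation.
\end{abstract}

\maketitle

\section{Introduction}

In 1985, Dixon, Harvey, Vafa and Witten attached an Euler number to an
orbifold by summing over commuting pairs of group elements \cite{DHVW}.
For a finite group $G\subset\SL_d(\CC)$, their formula predicts that a
crepant resolution $f:Y\to\CC^d/G$ satisfies
\begin{equation}\label{eq-DHVW}
 e(f^{-1}(0))=\frac{1}{|G|}\,\#\{(g,h)\in G^2 \mid gh=hg\}.
\end{equation}
Batyrev \cite{Bat} and Denef and Loeser \cite{DL} proved this with
Kontsevich's motivic integration.

Two varieties $X$ and $X'$ with quotient singularities are
\textit{K-equivalent} if a smooth variety $Z$ has proper birational morphisms
to both, with $K_{Z/X}=K_{Z/X'}$. Crepant resolutions and birational minimal
models are the main examples. The global form of (\ref{eq-DHVW}) is due to
Yasuda \cite{Yas}, who introduced twisted jets for the purpose, and to
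Lupercio and Poddar \cite{LP}:

\begin{thm}\label{thm-Yas}
The orbifold cohomology of a complete variety with Gorenstein quotient
singularities, as a Hodge structure, depends only on its K-equivalence class.
\end{thm}

Now let a finite abelian group $A$ act on $X$ and $X'$, and suppose that the
birational map $X\dashrightarrow X'$ is equivariant. We ask what is preserved
about the fixed loci. For smooth complete varieties, the existence of a fixed
point is a birational invariant (see \cite{RY} and its appendix by Koll\'ar
and Szab\'o). But the dimensions and the number of the components can change
under a flop.

If $A$ is cyclic, the fixed locus is a twisted sector of the quotient stack,
and twisted jets apply. They do not reach other groups, because the
stabilizer of a twisted disc is cyclic. With a Lefschetz trace one can handle
the Euler number for a second generator, and this uses up both entries of the
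commuting pair in (\ref{eq-DHVW}). For more generators it is natural to count
longer commuting tuples, as in \cite{AS}, \cite{BF} and \cite{HKR}.
These counts give the wrong answer (Example \ref{ex-product}).

Our solution is to treat the length of the tuple as a variable.
Let $\X$ be the canonical orbifold of $X$. For a point $x\in X^A$, the
automorphism groups of $x$ in $\X$ and in $[\X/A]$ form an extension
\begin{equation}\label{eq-ext}
 1\to G_x\to\Gamma_x\to A\to 1 .
\end{equation}
Given a tuple $\sigma=(\sigma_1,\dots,\sigma_s)$ generating $A$, the
\textit{fixed sector} $I_\sigma(\X)$ parametrizes the points $x$ together
with commuting lifts of the $\sigma_i$ to $\Gamma_x$. We take its class in a
quotient $\KK$ of the rational Grothendieck group of varieties, which
remembers Hodge structures up to Tate twists. This class has the form
\[
 \Phi_X(s)=\sum_{k\ge1}c_k\,k^s ,
\]
a finite sum with coefficients $c_k\in\KK$ independent of $\sigma$.
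So $\Phi_X(s)$ is defined for every integer $s$, even when $A$ cannot be
generated by $s$ elements. If $X$ is smooth, it is the class of $X^A$ for all
$s$.

\begin{thm}[see Theorem \ref{main}]\label{main-intro}
If $X$ and $X'$ are $A$-equivariantly K-equivalent varieties with quotient
singularities, then
\[
 \Phi_X(1)=\Phi_{X'}(1).
\]
\end{thm}

Neither completeness nor the Gorenstein condition is needed.
For smooth varieties we get the following.

\begin{thm}[see Corollary \ref{cor-smooth}]
Let $X$ and $X'$ be $A$-equivariantly K-equivalent smooth complete varieties.
Then $H^*(X^A,\QQ)$ and $H^*(X'^A,\QQ)$ have the same simple Hodge
substructures, with multiplicities, up to Tate twists. Moreover $X^A$ and
$X'^A$ have the same total Betti number over every field.
\end{thm}

The local form of Theorem \ref{main-intro} extends (\ref{eq-DHVW}).
Let $N_x(s)$ be the number of commuting $s$-tuples in $\Gamma_x$ which lift a
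given generating $s$-tuple of $A$. This too is an exponential polynomial in
$s$.

\begin{thm}[see Corollary \ref{cor-McKay}]\label{McKay-intro}
If $f:Y\to X$ is an $A$-equivariant crepant resolution, then for every
$x\in X^A$,
\[
 e\bigl(f^{-1}(x)^A\bigr)=\frac{N_x(2)}{|G_x|}.
\]
\end{thm}

Thus one still has to count commuting \emph{pairs}, by extrapolation when $A$
needs three or more generators. The right side can then fail to be an
integer.

\begin{thm}[see Proposition \ref{prop-obstruction}]
For every prime $p$, there is a semidirect product $G\rtimes A$ of finite
abelian $p$-groups with the following property. Whenever $V$ is a
representation of $G\rtimes A$ which embeds $G$ in $\SL(V)$, the quotient
$V/G$ has no $A$-equivariant crepant resolution.
\end{thm}

\begin{rem}
\begin{enumerate}
\item Theorem \ref{main-intro} forgets Tate twists, so it does not contain
Theorem \ref{thm-Yas}. We also prove nothing about the conjectures that
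compare the Chow motives or the derived categories of $X$ and $X'$.
\item The form of the statement is forced. No other value of $s$ works, no
non-abelian group can be allowed, and for non-cyclic $A$ there are no shift
numbers which restore the grading (Proposition \ref{prop-sharp}).
\item I claim no novelty for cyclic $A$, nor for the Euler number when $A$ has
two generators. I have not found the other cases in the literature.
\end{enumerate}
\end{rem}

The closest equivariant results known to me are Waelder's McKay
correspondence for torus-equivariant elliptic genera \cite{Wae} and
Stapledon's equivariant stringy invariants \cite{Sta1}. Invariant
triangulations, which govern the toric case, are studied in \cite{Sta2}.
These invariants are characters, evaluated on one symmetry at a time.

The proof borrows several ideas. Checking stringy invariants by weak
factorization is the method of Borisov and Libgober \cite{BL}, Wang
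\cite{Wang} and Aluffi \cite{Alu}. Our weights are a variant of those in
Batyrev's stringy Euler number \cite{Bat}. Counting generating tuples by
M\"obius inversion goes back to Hall \cite{Hall} and Gasch\"utz \cite{Gas},
and commuting tuples are counted in a similar way in \cite{HKR}. Yanovski
\cite{Yan} extrapolated in the number of commuting elements, for a different
purpose, in homotopy theory.

\subsection*{Contents}
Section 2 recalls Grothendieck groups and the theorems on birational
modifications that we use. In Section 3 we define fixed sectors and prove the
main theorem. Section 4 gives examples, the obstruction, and the limits of
the theorem.

\subsection*{Conventions and Notations}
\begin{itemize}
\item The base field is $\CC$, and points are $\CC$-points.
A stack is a separated Deligne-Mumford stack of finite type.
The coarse moduli space of $\cS$ is written $\overline\cS$.
\item $A$ is a finite abelian group. Its actions need not be faithful.
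\item $\PP(F)$ is the bundle of lines in a vector bundle $F$, and $e$ is the
topological Euler number.
\item Varieties between which we consider birational maps are irreducible.
Resolutions are proper, but need not be projective.
\end{itemize}

\section{Grothendieck groups and modifications; review}

\subsection{The group of values}

Let $\GVar$ be the Grothendieck ring of varieties and $\LL=\{\A^1\}$.
For a stack $\cS$, we define $\{\cS\}$ to be the class of $\overline\cS$,
obtained by stratifying it into varieties. A morphism of stacks which is
bijective on isomorphism classes of points preserves this class.

\begin{defn}
Let $\KK$ be the quotient of the vector space $\GVar\otimes\QQ$ by the
relations
\begin{equation}\label{eq-relation}
 \{\PP(F)\}=r\{\cS\},
\end{equation}
where $F$ is a vector bundle of rank $r$ on a stack $\cS$.
For a constructible $\QQ$-valued function $v$ on a stack $\cS$, we put
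\[
 \int_\cS v:=\sum_{c\in\QQ}c\,\{v^{-1}(c)\}\in\KK .
\]
\end{defn}

Let $\GHS$ be the Grothendieck ring of polarizable rational Hodge structures,
and let $\chi_h:\GVar\to\GHS$ be the Hodge characteristic with compact
supports. The group $\GHS/(\LL-1)$ is free on the simple Hodge structures
taken up to Tate twist.

\begin{lem}\label{lem-Hodge}
The map $\chi_h$ induces a linear map $\KK\to\GHS/(\LL-1)\otimes\QQ$.
In particular $e$ is defined on $\KK$.
\end{lem}

\begin{proof}
We check (\ref{eq-relation}), and may assume that $\overline\cS$ is a
variety. The morphism $p:\overline{\PP(F)}\to\overline\cS$ is proper, and its
fibers are finite quotients of $\PP^{r-1}$. A power of $\cO(1)$ descends to
$\overline{\PP(F)}$. If $\xi$ is its first Chern class, then
$1,\xi,\dots,\xi^{r-1}$ restrict to a basis of the rational cohomology of each
fiber. By proper base change they give isomorphisms of mixed Hodge structures
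\[
 \bigoplus_{i=0}^{r-1}H_c^{j-2i}(\overline\cS,\QQ)(-i)
 \cong H^j_c(\overline{\PP(F)},\QQ). \qedhere
\]
\end{proof}

\subsection{Orbifolds with a group action}

An \textit{orbifold} is a smooth irreducible stack with trivial generic
stabilizer whose coarse moduli space is a variety. An automorphism of an
orbifold is determined, up to a unique $2$-isomorphism, by its restriction to
a dense open substack \cite[App.\ A]{FMN}. A variety $X$ with quotient
singularities is the coarse moduli space of a unique orbifold $\X$ without
reflections \cite[\S4]{FMN}, called its \textit{canonical orbifold}.
The divisor $K_\X$ is the pull-back of $K_X$, and an $A$-action on $X$ lifts
uniquely to $\X$.

Let $A$ act on an orbifold $\X$ with coarse moduli space $X$. For a point
$x$, let $G_x$ and $\Gamma_x$ be its automorphism groups in $\X$ and in
$[\X/A]$. The morphism $[\X/A]\to BA$ gives a homomorphism $\Gamma_x\to A$.
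Its kernel is $G_x$ and its image is the stabilizer of $x\in X$.
For example, suppose that $\X=[M/G]$, where $G$ is normal in a finite group
$\Gamma$ acting on $M$, and $A=\Gamma/G$. Then $G_x$ and $\Gamma_x$ are the
stabilizers of a point of $M$ over $x$.

\begin{defn}
A \textit{pair} $(\X,D)$ consists of an orbifold $\X$ with an $A$-action, an
$A$-stable simple normal crossing divisor $\bigcup D_i$, and an $A$-invariant
$\QQ$-divisor
\[
 D=\sum(1-a_i)D_i,\qquad a_i>0 .
\]
Here the $D_i$ are smooth and irreducible, and $a_i=1$ is allowed.
We call $\bigcup D_i$ the \textit{boundary}. The pair is \textit{standard} if
distinct components in the same $A$-orbit are disjoint.
\end{defn}

The boundary of a standard pair is a sum of smooth $A$-stable divisors.
We fix an order on them whenever we apply a functorial algorithm.

\begin{defn}\label{def-admissible}
An \textit{admissible modification} $(\X',D')\to(\X,D)$ is one of the
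following.
\begin{enumerate}
\item The blow-up of a smooth $A$-stable closed substack $\cC\subsetneq\X$
which has normal crossings with the boundary. The new boundary consists of the
strict transforms, with the same $a_i$, and of the exceptional divisor.
The exceptional component $E$ over a component $\cC_0$ of $\cC$ of codimension
$c$ receives the number
\begin{equation}\label{eq-aE}
 a_E=c-\sum_{D_i\supset\cC_0}(1-a_i).
\end{equation}
This is positive, since the sum has at most $c$ terms.
\item The $r$-th root stack along a smooth $A$-stable union of boundary
components. The new boundary is the reduced preimage of the old one, and $a_i$
is replaced by $ra_i$ for the components whose root is taken.
\end{enumerate}
\end{defn}

In both cases the numbers are exactly those for which $K_{\X'}+D'$ is the
pull-back of $K_\X+D$. Standard pairs remain standard.

\subsection{Principalization, destackification and factorization}

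We use the following four known results. Each is functorial, and this gives
the equivariant form stated here.

\begin{thm}[\cite{BM}]\label{thm-princ}
Let $(\X,D)$ be a standard pair and $\cS\subsetneq\X$ an $A$-stable closed
substack. There is a sequence of admissible blow-ups, with centers over $\cS$,
after which the preimage of $\cS$ is a union of boundary components.
\end{thm}

This is principalization of the ideal of $\cS$. The algorithm commutes with
\'etale morphisms, so it applies to $[\X/A]$.

\begin{thm}[{\cite[Th.\ 1.2]{Ber}}]\label{thm-destack}
Let $(\X,D)$ be a standard pair such that all the groups $G_x$ are abelian.
There is a sequence of admissible modifications $\X_m\to\dots\to\X_0=\X$ with
the following properties. The coarse moduli space $Y$ of $\X_m$ is smooth.
The boundary descends to a simple normal crossing divisor on $Y$ which is a
sum of smooth $A$-stable divisors. The morphism $\X_m\to Y$ is an iterated
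root stack along these divisors.
\end{thm}

Bergh's construction commutes with smooth stabilizer-preserving morphisms that
respect the ordered boundary, hence with the elements of $A$.

\begin{thm}[{\cite[\S1.1]{Tem}}]\label{thm-compact}
Let $(Y,D)$ be a standard pair with $Y$ a variety, and let $U$ be the
complement of the boundary. Then $Y$ has a smooth equivariant completion
$\hat Y$ such that $\hat Y\setminus U$ is a simple normal crossing divisor.
\end{thm}

To obtain this, take any completion $Y_1$ and the closure of $Y$ in
$\prod_{a\in A}Y_1$ under $y\mapsto(ay)_a$. Blow up the complement of $Y$ and
the closures of the smooth $A$-stable boundary divisors. Then apply Temkin's
functorial desingularization of schemes with ordered boundary. None of these
steps changes $Y$.

\begin{thm}[{\cite[Th.\ 0.3.1]{AKMW}, \cite{Wlo}}]\label{thm-WF}
Let $\hat Y\dashrightarrow\hat Y'$ be an equivariant birational map of smooth
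complete varieties. Suppose that it is an isomorphism on an $A$-stable open
set $U$ whose two complements are simple normal crossing divisors. Then there
are smooth complete $A$-varieties $\hat Y=V_0,V_1,\dots,V_l=\hat Y'$
containing $U$ such that:
\begin{enumerate}
\item each $V_i\setminus U$ is a simple normal crossing divisor;
\item one of $V_i$ and $V_{i+1}$ is the blow-up of the other along a smooth
$A$-stable center which lies in this divisor and has normal crossings with it;
\item for some $i_0$, the maps $V_i\dashrightarrow\hat Y$ for $i\le i_0$ and
$V_i\dashrightarrow\hat Y'$ for $i\ge i_0$ are morphisms.
\end{enumerate}
\end{thm}

The theorem does not assert that the intermediate boundaries are standard.
This is why we allow $A$ to permute components which meet.

\section{Fixed sectors}

\subsection{Definition and extrapolation}

Let $\X$ be an orbifold with an $A$-action and $X=\overline\X$.
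A \textit{generating $s$-tuple} is an element $\sigma\in A^s$ whose entries
generate $A$. Entries may be repeated or trivial.

\begin{defn}
The \textit{fixed sector} $I_\sigma(\X)$ is the stack of tuples
$(x,\gamma_1,\dots,\gamma_s)$, where $x$ is an object of $\X$ and the
$\gamma_i$ are commuting automorphisms of its image in $[\X/A]$, with
$\gamma_i$ lying over $\sigma_i$.
\end{defn}

This is an open and closed substack of the pull-back to $\X$ of the $s$-fold
inertia stack of $[\X/A]$. It is finite over $\X$, and its image in $X$ lies
in $X^A$. If $\X=X$ is a smooth variety, then $I_\sigma(\X)=X^A$. If $A$ is
trivial and $s=1$, then $I_\sigma(\X)$ is the inertia stack of $\X$.

An \textit{exponential polynomial} is a function $s\mapsto\sum_kc_kk^s$ on
$\ZZ$, where $k$ runs over finitely many positive integers and the $c_k$ lie
in a $\QQ$-vector space. By the Vandermonde determinant, it is determined by
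its values for $s\gg0$.

A \textit{cover} of $A$ is a finite abelian group $B$ with a surjection
$B\to A$. Let $\Gen_\sigma(B)$ be the set of generating $s$-tuples of $B$ that
lift $\sigma$. We put
\[
 \varphi_B(s):=\sum_{B'}\mu(B',B)\left(\frac{|B'|}{|A|}\right)^{s},
\]
where $B'$ runs over the subgroups of $B$ which surject onto $A$, and $\mu$ is
the M\"obius function of their poset. The tuple $\sigma$ has $(|B|/|A|)^s$
lifts to $B$, and each lift generates one of the subgroups $B'$.
So M\"obius inversion gives
\begin{equation}\label{eq-Gen}
 |\Gen_\sigma(B)|=\varphi_B(s).
\end{equation}

\begin{prop}\label{prop-exp}
Let $v$ be a constructible function on $X^A$. There is a unique
$\KK$-valued exponential polynomial whose value at $s$ is
$\int_{I_\sigma(\X)}v$ for every generating $s$-tuple $\sigma$.
\end{prop}

\begin{proof}
For a cover $B$, let $J_B$ be the stack of pairs $(x,\iota)$, where $x$ is an
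object of $\X$ and $\iota$ is an embedding, over $A$, of $B$ into the
automorphism group of $x$ in $[\X/A]$. It is finite over $\X$ and does not
involve $\sigma$. The groups $\Gamma_x$ have bounded order, so $J_B$ is empty
for all but finitely many isomorphism classes of covers.

The group $\Aut_A(B)$ of automorphisms over $A$ acts freely on
$\Gen_\sigma(B)$. Choose one $B$ in each isomorphism class, and one tuple $b$
in each orbit. The morphisms $(x,\iota)\mapsto(x,\iota(b))$ define
\[
 \coprod_{B,\,b}J_B\to I_\sigma(\X).
\]
For a point $(x,\gamma)$ of the target, the subgroup
$\langle\gamma_1,\dots,\gamma_s\rangle\subset\Gamma_x$ is isomorphic over $A$
to exactly one of the chosen covers $B$. Exactly one isomorphism $\iota$ makes
$\iota^{-1}(\gamma)$ a chosen tuple. Hence the morphism is bijective on
isomorphism classes of points, and (\ref{eq-Gen}) yields
\[
 \int_{I_\sigma(\X)}v=\sum_B\frac{\varphi_B(s)}{|\Aut_A(B)|}\int_{J_B}v .
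\]
The right side is an exponential polynomial. It is unique because generating
$s$-tuples exist for all large $s$.
\end{proof}

\subsection{The weight of a boundary}

Let $(\X,D)$ be a pair and $x\in X^A$. The group $A$ permutes the boundary
components through $x$. On each orbit $O$, the numbers $a_i$ have a common
value $a_O$.

\begin{defn}
The \textit{weight} of $x$ is
\[
 w_D(x):=\prod_O\frac1{a_O},
\]
with one factor for each $A$-orbit of boundary components through $x$.
For a constructible function $u$ on $X$, let $\Phi_{\X,D}(u;s)$ be the
exponential polynomial with
\[
 \Phi_{\X,D}(u;s)=\int_{I_\sigma(\X)}u\,w_D
\]
for all generating $s$-tuples $\sigma$. If $\X$ is the canonical orbifold of
$X$ and the boundary is empty, we write $\Phi_X(u;s)$. If moreover $u=1$, we
write $\Phi_X(s)$.
\end{defn}

We use the same letter for $u$ and its pull-backs.

\subsection{Main theorem}

\begin{thm}\label{main}
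Let $X$ and $X'$ be varieties with quotient singularities and with
$A$-actions. Let $Z\to X$ and $Z\to X'$ be proper birational morphisms from a
smooth variety, such that $K_{Z/X}=K_{Z/X'}$ and $X\dashrightarrow X'$ is
equivariant. If constructible functions $u$ on $X$ and $u'$ on $X'$ have the
same pull-back to $Z$, then
\[
 \Phi_X(u;1)=\Phi_{X'}(u';1)\quad\text{in }\KK .
\]
If $X$ and $X'$ are smooth, then $\int_{X^A}u=\int_{X'^A}u'$ holds already in
$\GVar/(\LL-1)\otimes\QQ$.
\end{thm}

We first draw two consequences. The proof closes the section.

\begin{cor}\label{cor-smooth}
Let $X$ and $X'$ be $A$-equivariantly K-equivalent smooth complete varieties.
\begin{enumerate}
\item Every simple Hodge structure, taken up to Tate twist, has the same
multiplicity in $H^*(X^A,\QQ)$ as in $H^*(X'^A,\QQ)$.
\item For every field $k$, we have $\dim H^*(X^A,k)=\dim H^*(X'^A,k)$.
\end{enumerate}
\end{cor}

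\begin{proof}
(1). The fixed loci are smooth and complete, so their $j$-th cohomology is
pure of weight $j$. A Tate twist preserves the parity of the weight. Therefore
no cancellation occurs in $\chi_h(X^A)$ modulo $\LL-1$, and Theorem \ref{main}
gives the assertion.

(2). On smooth complete varieties, the total Betti number over $k$ satisfies
the blow-up relation. By Bittner's presentation \cite{Bit}, it extends to a
ring homomorphism $\GVar\to\ZZ$. This sends $\LL=\{\PP^1\}-1$ to $1$, so the
last sentence of Theorem \ref{main} applies.
\end{proof}

For $x\in X^A$, put
\[
 N_x(s):=\sum_B\varphi_B(s),
\]
where $B$ runs over the abelian subgroups of $\Gamma_x$ which surject onto
$A$. By (\ref{eq-Gen}), this counts the commuting lifts of any generating
$s$-tuple. It depends only on the extension (\ref{eq-ext}).

\begin{cor}\label{cor-McKay}
Let $X$ have quotient singularities and let $f:Y\to X$ be an $A$-equivariant
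crepant resolution. Then $\{Y^A\}=\Phi_X(1)$ in $\KK$, and
\[
 e\bigl(f^{-1}(x)^A\bigr)=\frac{N_x(2)}{|G_x|}\qquad\text{for all }x\in X^A .
\]
\end{cor}

\begin{proof}
The first assertion is the case $u=1$ of the theorem. For the second, let $u$
be the characteristic function of $x$. The points of $I_\sigma(\X)$ over $x$
are the $G_x$-conjugacy classes of commuting lifts of $\sigma$. A lift
together with an element of $G_x$ centralizing it is the same as a commuting
lift of $(\sigma,1)$. So Burnside's lemma gives
\[
 e(\Phi_X(u;s))=\frac{N_x(s+1)}{|G_x|}
\]
for large $s$, and hence for all $s$. Now put $s=1$.
\end{proof}

The proof of Theorem \ref{main} rests on two lemmas. Blow-ups preserve the
whole exponential polynomial, whereas root stacks preserve its value at $1$.

\begin{lem}\label{lem-blowup}
If $(\X',D')\to(\X,D)$ is an admissible blow-up, then
\[
 \Phi_{\X',D'}(u;s)=\Phi_{\X,D}(u;s)\qquad\text{for all }s .
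\]
\end{lem}

\begin{proof}
It suffices to compare the integrals for a generating tuple $\sigma$.
Let $\cC$ be the center. The morphism $I_\sigma(\X')\to I_\sigma(\X)$ is an
isomorphism away from $\cC$, and it preserves the weight there.
Divide the part of $I_\sigma(\X)$ over $\cC$ into finitely many connected
reduced locally closed substacks, on each of which $u$ and the set of boundary
components through the point are constant. Let $\cS$ be one of them and $\cS'$
its preimage. Let $w$ be the value of $w_D$ on $\cS$. We must prove
\begin{equation}\label{eq-goal}
 \int_{\cS'}w_{D'}=w\,\{\cS\}.
\end{equation}

Let $\cC_0$ be the component of $\cC$ below $\cS$, and $c$ its codimension.
It is $A$-stable, since it contains a fixed point. Let $N$ be the pull-back of
its normal bundle to $\cS$. The $\gamma_i$ act on $N$ as commuting operators
of finite order. So $N=\bigoplus_\chi N_\chi$ is a sum of simultaneous
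eigenbundles, of ranks $r_\chi$ with $\sum r_\chi=c$. A point of $\X'$ over
$x$ is a line in the normal space, and its automorphism group in $[\X'/A]$ is
the stabilizer of this line in $\Gamma_x$. Therefore, up to nilpotents,
\[
 \cS'=\coprod_\chi\PP(N_\chi).
\]

Let $O_1,\dots,O_m$ be the $A$-orbits of the boundary components containing
$\cC_0$, and put $b_j=a_{O_j}$. The differentials of their equations give an
equivariant surjection
\[
 N\to\bigoplus_{j=1}^mQ_j,\qquad Q_j:=\bigoplus_{D_i\in O_j}\cO(D_i)|_\cS .
\]
The group generated by the $\gamma_i$ surjects onto $A$, so it permutes the
summands of $Q_j$ transitively. Hence a simultaneous eigenvector in a fiber of
$Q_j$ vanishes as soon as one of its coordinates does. In particular the
eigenbundles $Q_{j,\chi}$ have rank at most one, and exactly $|O_j|$ of them
are nonzero. Put $P_\chi=\{j\mid Q_{j,\chi}\ne0\}$. For $T\subset P_\chi$, the
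kernel $N_{\chi,T}$ of $N_\chi\to\bigoplus_{j\in T}Q_{j,\chi}$ is a subbundle
of rank $r_\chi-|T|$.

We now list the boundary components of $\X'$ through a point
$\ell\in\PP(N_\chi)$ over $x$. There is one exceptional component $E$.
There are the strict transforms of all the components through $x$ which do not
contain $\cC_0$. Finally, the strict transforms of the members of $O_j$ all
pass through $\ell$ if $\ell$ maps to zero in $Q_j$, and none does otherwise.
Let $\varepsilon_j$ be the characteristic function of $\PP(N_{\chi,\{j\}})$.
On $\PP(N_\chi)$ we obtain
\[
 w_{D'}=\frac{w}{a_E}\prod_{j\in P_\chi}\bigl(b_j+(1-b_j)\varepsilon_j\bigr).
\]
Expanding the product and using (\ref{eq-relation}), we get
\begin{align*}
 \int_{\PP(N_\chi)}w_{D'}
 &=\frac{w}{a_E}\sum_{T\subset P_\chi}(r_\chi-|T|)
   \prod_{j\in T}(1-b_j)\prod_{j\in P_\chi\setminus T}b_j\;\{\cS\}\\
 &=\frac{w}{a_E}\Bigl(r_\chi-\sum_{j\in P_\chi}(1-b_j)\Bigr)\{\cS\}.
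\end{align*}
The sum over $\chi$ of the last bracket is $c-\sum_j|O_j|(1-b_j)$.
By (\ref{eq-aE}) this equals $a_E$, which proves (\ref{eq-goal}).
\end{proof}

\begin{rem}\label{rem-variety}
If $\X$ is a variety, the proof involves only projective bundles of vector
bundles on varieties. It is then valid in $\GVar/(\LL-1)\otimes\QQ$.
\end{rem}

\begin{lem}\label{lem-root}
Let $(\X',D')\to(\X,D)$ be the admissible $r$-th root along a divisor $F$, and
let $\varepsilon$ be the characteristic function of the image of $F$ in $X$.
Then
\[
 \Phi_{\X',D'}(u;s)
 =\Phi_{\X,D}((1-\varepsilon)u;s)+r^{s-1}\,\Phi_{\X,D}(\varepsilon u;s).
\]
In particular $\Phi_{\X',D'}(u;1)=\Phi_{\X,D}(u;1)$.
\end{lem}

\begin{proof}
Both sides are exponential polynomials, so we may fix a generating $s$-tuple
$\sigma$. The coarse moduli space is unchanged, and so is the stack away from
$F$. Let $x\in X^A$ lie on $F$. Exactly one component of $F$ passes through
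$x$, and it forms an orbit by itself. Hence $w_{D'}(x)=w_D(x)/r$.

Let $\nu:\Gamma_x\to\CC^*$ be the character of the fiber of $\cO(F)$.
The stack $[\X'/A]$ is the root stack of $[\X/A]$ along $[F/A]$, so the
automorphism group of $x$ in it is
\[
 \Gamma'_x=\{(\gamma,z)\in\Gamma_x\times\CC^*\mid z^r=\nu(\gamma)\}.
\]
A commuting tuple $(\gamma_i)$ therefore has $r^s$ lifts $(\gamma_i,z_i)$, all
of them commuting tuples. The $z_i$ are roots of unity. They are locally
constant in families and are unchanged by conjugation. The automorphism group
of $x$ in $\X'$ surjects onto $G_x$. Thus the preimage of a connected stratum
of $I_\sigma(\X)$ over $F$ is a disjoint union of $r^s$ substacks, each mapping
bijectively to the stratum on isomorphism classes of points. The integral over
$F$ is multiplied by $r^s/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Step 1: removing the stack structure.}
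Start from the canonical orbifold of $X$ with empty boundary. Apply Theorem
\ref{thm-princ} to the locus where $G_x\ne1$. We obtain a standard pair whose
stabilizers are trivial outside the boundary.

These stabilizers are abelian (compare \cite[Th.\ 4.1]{RY}). Indeed, $G_x$
acts by characters on the normal lines of the boundary components through $x$.
If $g$ acts trivially on all of them, its fixed locus in a local chart is
smooth and transversal to each component. So $g$ fixes points outside the
boundary, and $g=1$.

Now apply Theorem \ref{thm-destack}. Dividing the numbers $a_i$ on $\X_m$ by
the orders of the roots, we make $Y$ into a standard pair $(Y,D)$ such that
$\X_m\to Y$ is a composite of admissible modifications. The induced morphism
$Y\to X$ is equivariant, proper and birational, and $K_Y+D$ is the pull-back
of $K_X$. Lemmas \ref{lem-blowup} and \ref{lem-root} give
\begin{equation}\label{eq-reduction}
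 \Phi_X(u;1)=\Phi_{Y,D}(u;1)=\int_{Y^A}u\,w_D .
\end{equation}
We construct $(Y',D')$ from $X'$ in the same way.

\textit{Step 2: factorization.}
Choose an $A$-stable dense open set $U$ common to $Y$ and $Y'$ and disjoint
from both boundaries. By Theorem \ref{thm-princ} and Lemma \ref{lem-blowup},
we may assume that the boundaries are exactly $Y\setminus U$ and
$Y'\setminus U$. Take completions $\hat Y$ and $\hat Y'$ as in Theorem
\ref{thm-compact}, and $V_0,\dots,V_l$ as in Theorem \ref{thm-WF}.

For $i\le i_0$, let $Y_i\subset V_i$ be the preimage of $Y$. Give it the
boundary $Y_i\setminus U$, and define $D^{(i)}$ by requiring
$K_{Y_i}+D^{(i)}$ to be the pull-back of $K_X$. Quotient singularities are log
terminal, so this is a pair. For $i\ge i_0$, define $(Y'_i,D'^{(i)})$ from
$Y'$ and $X'$ in the same way. Consecutive pairs in either chain differ by an
admissible blow-up. By Lemma \ref{lem-blowup} and (\ref{eq-reduction}),
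\[
 \Phi_X(u;1)=\Phi_{Y_{i_0},D^{(i_0)}}(u;1),\qquad
 \Phi_{X'}(u';1)=\Phi_{Y'_{i_0},D'^{(i_0)}}(u';1).
\]

\textit{Step 3: comparison at $i_0$.}
Take a point $v\in V_{i_0}$ and a valuation of the function field centered at
$v$. As $Y\to X$ is proper, $v$ lies in $Y_{i_0}$ if and only if the valuation
has a center on $X$. This holds if and only if it has a center on $Z$.
The same applies to $X'$, so $Y_{i_0}=Y'_{i_0}$.

Since $K_{Z/X}=K_{Z/X'}$, each divisor on this variety has the same log
discrepancy over $X$ as over $X'$. Hence $D^{(i_0)}=D'^{(i_0)}$.
Finally, the image of $Y_{i_0}$ in $X\times X'$ lies in the closure of the
graph of $X\dashrightarrow X'$, which is the image of $Z$. So $u$ and $u'$ have
the same pull-back to $Y_{i_0}$. This proves the equality in $\KK$.

If $X$ and $X'$ are smooth, we omit Step 1 and take $Y=X$ and $Y'=X'$.
Only blow-ups of varieties then occur, and the last assertion follows from
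Remark \ref{rem-variety}.
\end{proof}

\section{Examples and limits of the theorem}

\subsection{Abelian stabilizers}

Fix generators $\sigma_1,\dots,\sigma_n$ of $A$. They define a surjection
$\ZZ^n\to A$, through which $\ZZ^n$ acts on every $A$-module.

\begin{lem}\label{lem-H1}
Suppose that $\Gamma_x=G\rtimes A$ with $G=G_x$ abelian. Then
\[
 \frac{N_x(s)}{|G|}=|H^1(\ZZ^n,G)|\cdot|G^A|^{\,s-n-1}.
\]
Hence every $A$-equivariant crepant resolution $f$ satisfies
\[
 e\bigl(f^{-1}(x)^A\bigr)=\frac{|H^1(\ZZ^n,G)|}{|G^A|^{\,n-1}} .
\]
\end{lem}

\begin{proof}
For $s\ge n$, consider the tuple $(\sigma_1,\dots,\sigma_n,1,\dots,1)$.
A commuting lift of its first $n$ entries is a $1$-cocycle $\ZZ^n\to G$.
The other entries then lift to arbitrary elements of $G^A$. There are
$|G|/|G^A|$ coboundaries, so the first formula holds for $s\ge n$, and hence
for all $s$. The second follows from Corollary \ref{cor-McKay}.
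\end{proof}

\begin{expl}\label{ex-product}
Let $X$ be the product of copies of the Du Val singularity $\CC^2/\mu_r$,
indexed by the elements of $A$ and permuted by translation. Let $Y$ be the
product of the minimal resolutions. Then $f^{-1}(0)^A$ is the diagonal copy of
a chain of $r-1$ lines, with Euler number $r$.

Here $G$ is coinduced from the trivial module $\mu_r$ over the kernel of
$\ZZ^n\to A$. So $|G^A|=r$, and $|H^1(\ZZ^n,G)|=r^n$ by Shapiro's lemma. Thus
\[
 N_0(s)/|G|=r^{s-1},
\]
which gives $r$ at $s=2$, as it should. If $r>1$ and $A$ needs at least three
generators, every actual count of commuting lifts is too large.
\end{expl}

\begin{prop}\label{prop-obstruction}
For every prime $p$, there are finite abelian $p$-groups $A$ and $G$, and an
action of $A$ on $G$, with the following property. If a variety $X$ with
quotient singularities and an $A$-action has a fixed point whose extension
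(\ref{eq-ext}) is $G\rtimes A$, then $X$ has no $A$-equivariant crepant
resolution.
\end{prop}

\begin{proof}
Let $R=\FF_p[t_1,t_2,t_3]$, and let $M$ be the cokernel of
\[
 \begin{pmatrix}
 t_1&t_2&t_3&0&0\\
 0&t_1&t_2&t_3&0\\
 0&0&t_1&t_2&t_3
 \end{pmatrix}:R^5\to R^3 .
\]
The matrix has rank $3$ away from the origin. So $M$ is finite and the $t_i$
act nilpotently on it. The five columns have linear entries and are linearly
independent over $\FF_p$, so the presentation is minimal. Therefore
$\mathrm{Tor}_0^R(M,\FF_p)$ and $\mathrm{Tor}_1^R(M,\FF_p)$ have dimensions
$3$ and $5$.

Put $G=\Hom(M,\FF_p)$ and let $\sigma_i$ act on it by $1+t_i$. For large $m$
this defines an action of $A=(\ZZ/p^m)^3$. The groups $H^j(\ZZ^3,G)$ are
computed by the Koszul complex of the operators $\sigma_i-1=t_i$, so they are
dual to $\mathrm{Tor}_j^R(M,\FF_p)$. Thus $|G^A|=p^3$ and
$|H^1(\ZZ^3,G)|=p^5$. By Lemma \ref{lem-H1}, an equivariant crepant resolution
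would contain a variety of Euler number $p^5/p^6=1/p$.
\end{proof}

The proposition applies to $V/G$ for every representation $V$ of $G\rtimes A$
which embeds $G$ in $\SL(V)$, since $G$ then contains no reflections.
One such $V$ is the sum of a faithful representation and its dual.

\subsection{Sharpness}

Let $P(F;t)$ be the virtual Poincar\'e polynomial of a variety $F$, normalized
by $P(\A^1;t)=t$. Let $\delta$ be a $\QQ$-valued function on the nontrivial
characters of $A$. For a component $F$ of the fixed locus of a smooth variety,
let $\delta(F)$ be the sum of the values of $\delta$ on the characters of its
normal bundle, with multiplicities. For cyclic $A$, the shift number of a
twisted sector is of this form.

\begin{prop}\label{prop-sharp}
\begin{enumerate}
\item For any $A$ and any integer $s\ne1$, the class $\Phi_X(s)$ is not
invariant under equivariant K-equivalence.
\item For any non-abelian finite group $H$, the number $e(X^H)$ is not
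invariant under equivariant K-equivalence of smooth varieties.
\item Suppose that $\sum_{F\subset X^A}t^{\delta(F)}P(F;t)$ is invariant under
equivariant K-equivalence of smooth varieties, for some $\delta$.
Then $A$ is cyclic.
\end{enumerate}
\end{prop}

\begin{proof}
(1). Let $A$ act trivially on $X=\CC^2/\{\pm1\}$ and on its minimal resolution
$Y$. Then $e(\Phi_X(s))=2^s$ and $e(\Phi_Y(s))=2$.

For the other parts we use the standard flop. Let $V$ be a representation of
dimension $d\ge2$ and $W$ the trivial representation of the same dimension.
Let $X$ and $X'$ be the total spaces of $\cO_{\PP(V)}(-1)\otimes W$ and
$V\otimes\cO_{\PP(W)}(-1)$. Their zero sections both have codimension $d$.
Blowing up either one gives the total space of $\cO(-1,-1)$ on
$\PP(V)\times\PP(W)$. So $X$ and $X'$ are equivariantly K-equivalent.

(2). Take $V$ irreducible. Then $X^H$ is empty, while $X'^H=\PP(W)$.

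(3). Let $C$ be a group of characters of $A$ of order $d\ge2$, and take
$V=\bigoplus_{\chi\in C}\chi$. Put
$\delta_0=\sum_{\chi\in C\setminus\{1\}}\delta(\chi)$.
The locus $X^A$ consists of a copy of $\A^d$, with shift $\delta_0$, and of one
point for each $\chi\in C\setminus\{1\}$, with shift $\delta_0+d\,\delta(\chi)$.
The locus $X'^A$ is a line bundle over $\PP^{d-1}$, with shift $\delta_0$.
Invariance therefore gives
\[
 \sum_{\chi\in C\setminus\{1\}}t^{d\,\delta(\chi)}=t+t^2+\dots+t^{d-1}.
\]
We may assume that $A$ is nontrivial. Taking for $C$ the whole character
group, we find a character $\chi$ with $\delta(\chi)=1/|A|$. Taking next
$C=\langle\chi\rangle$, we see that $|A|$ divides the order of $\chi$.
Hence $A$ is cyclic.
\end{proof}

\end{document}
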